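# Spread complexity and localization for arbitrary initial states in $\mathcal{PT}$-symmetric systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly $\mathcal{PT}$-symmetry breaking localizes a wave function in Krylov space when the initial state is arbitrary. For a non-Hermitian Hamiltonian that relaxes exponentially to one eigenstate, we prove that a fraction of the late-time probability, at least the inverse Petermann factor, is exponentially confined on the orthonormal Krylov chain. For the $N$-site chain with boundary gain and loss $\gamma>1$, this fraction is $[(\gamma^2-1)/(\gamma^2+1)]^2$ and is optimal. The remaining probability can spread over the whole chain. Thus the Krylov inverse participation ratio (KIPR) stays bounded away from zero, while the largest spread entropy is $4\gamma^2(1+\gamma^2)^{-2}\ln N+O(1)$. The inverse proportionality between entropic complexity and KIPR, previously observed numerically, holds up to constants for block initial states but fails in general. The smallest KIPR vanishes at the transition with exponent five, up to a logarithm. In the complex symmetric Lanczos basis, by contrast, every positive late-time distribution occurs.

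*Introduction.—* Spread complexity [1], the analogue for states of Krylov operator complexity [2], is the mean position of a wave function on the chain generated by the Hamiltonian from the initial state. Under unitary dynamics, localization on this chain lowers the saturation value of complexity [3]. Bhattacharya, Das, Dey and Erdmenger [4] examined localization caused by gain and loss. They used the model of Jin and Song [5],

$$H=-\sum_{x=1}^{N-1}\big(|x\rangle\langle x+1|+\text{h.c.}\big)+i\gamma\big(|1\rangle\langle1|-|N\rangle\langle N|\big),\tag{1}$$

whose $\mathcal{PT}$ symmetry breaks at $\gamma=1$ for large $N$. From numerics with $N=40$ and initial states on blocks of adjacent sites, they drew three conclusions. The state localizes in Krylov space when the symmetry breaks. Entropic complexity is then suppressed in proportion to the KIPR. Spread complexity instead records the position of the initial state.

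Later work found analytic results for translation-invariant non-Hermitian fermions [6,7] and numerical results for interacting chains [8]. For Hermitian systems, Lucas and Vikram [9] bounded how far along the Krylov chain a low-energy state extends. In numerical analysis, polynomial filters bound the distance of an eigenvector from a Krylov space [10] and the decay of functions of banded matrices [11]. We borrow these filters. The eigenvector bounds of Ref. [10] depend on the starting vector, and they locate the end of the Krylov distribution without bounding its width. To our knowledge, none of these works decides whether localization holds for all initial states.

Here we settle this question. Let $\mathcal K_n=\mathrm{span}\{\psi,H\psi,\dots,H^{n-1}\psi\}$ for a unit vector $\psi$. Gram–Schmidt orthonormalization gives the Arnoldi basis $K_0,K_1,\dots$, used for non-unitary dynamics in Ref. [12]. With $\psi(t)=e^{-iHt}\psi$ and $p_n=|\langle K_n|\psi(t)\rangle|^2/\|\psi(t)\|^2$, the spread complexity, spread entropy, entropic complexity and KIPR are

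$$C=\sum_n np_n,\qquad S=-\sum_np_n\ln p_n,\qquad C_S=e^S,\qquad \mathrm{KIPR}=\sum_np_n^2 .$$

Reference [4] uses the complex symmetric Lanczos basis, which is orthonormal for the bilinear form $v^Tw$. We treat that basis separately, and show that no localization theorem for all states can hold in it.

*Main result.—* Fix $\gamma>0$ with $\gamma\neq1$, let $N$ be large enough depending on $\gamma$, and put

$$\kappa=|\ln\gamma|,\qquad \tau=\tanh\kappa=\frac{|\gamma^2-1|}{\gamma^2+1}.$$

The letter $A$ denotes positive constants depending only on $\gamma$, which may change from line to line. For $\gamma>1$ all quantities are saturation values. We then assume that $\psi$ has a nonzero component along the growing mode, which excludes only a hyperplane. An overbar on $p_n$, $S$ or KIPR denotes the long-time average.

**(i) Localization of every state.** Let $\gamma>1$. For every $\psi$ there is a site $n_*$ such that, for all $m\ge0$,

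$$\sum_{|n-n_*|\le m}p_n\ge\tau^2-Ae^{-\kappa m}.\tag{2}$$

Moreover,

$$\mathrm{KIPR}\ge 1/A,\qquad C_S\le A(1+C)^{1-\tau^2}.\tag{3}$$

**(ii) Optimality.** Let $\gamma>1$. On a nonempty open set of initial states, $|p_{N-1}-\tau^2|\le A/N$ and $p_n\le A/N$ for all other $n$. These states have

$$\mathrm{KIPR}=\tau^4+O(1/N),\qquad S=(1-\tau^2)\ln N+O(1).\tag{4}$$

Hence neither the weight $\tau^2$ in Eq. (2) nor the exponent in Eq. (3) can be improved.

**(iii) Critical behaviour.** Let $I_N$ be the infimum of the KIPR over initial states. There is an absolute constant $c>0$ such that, for $1<\gamma\le e^{1/2}$,

$$\frac{c\,\kappa^5}{\ln(1/\kappa)}\le\liminf_{N\to\infty}I_N\le\limsup_{N\to\infty}I_N\le\frac{\kappa^5}{2}.\tag{5}$$

**(iv) Local states.** For $\gamma<1$, every state supported on $W$ sites has $\overline{p_n}\le AW/N$. For all but countably many such $\gamma$ it also has $\overline{\mathrm{KIPR}}\le AW^2/N$ and $\overline S\ge\ln[N/(AW^2)]$. For $\gamma>1$, the uniform state on the sites $l,\dots,l+W-1$, with $l\le N-A$, has

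$$\sum_{|n-l|>m}p_n\le AWe^{-2\kappa m}.\tag{6}$$

At fixed $W$ this gives $C=l+O(1)$ and $1\le C_S\cdot\mathrm{KIPR}=O(1)$.

**(v) The complex symmetric basis.** Let $\gamma>1$. Every strictly positive probability vector on $N$ sites is the late-time distribution, in the complex symmetric Lanczos basis, of some initial state.

Result (i) is a case of the Theorem below, which requires neither a lattice nor $\mathcal{PT}$ symmetry.

*$\mathcal{PT}$ phase transition and localization.—* We first collect the spectral facts proved in Sec. S1. The spectrum of $H=H^T$ is simple. There are $N$ band eigenvalues $\lambda_j\in(-2,2)$ for $\gamma<1$, and $N-2$ for $\gamma>1$. Their eigenvectors $e_j$ can be chosen so that $d_j=e_j^Te_j$ is real and

$$|e_j(x)|^2\le\frac2N,\qquad \big|\|e_j\|^2-1\big|\le\frac1N,\qquad |d_j|\ge\frac\tau2,\tag{7}$$

$$|\langle e_i|e_j\rangle|\le\frac1{\tau N}\quad\text{if } i\ne j\text{ and }d_id_j>0.\tag{8}$$

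The sign of $d_j$ is that of the $\mathcal{PT}$ norm. By summing rows, the Gram matrix of each of the two sign classes has norm at most $2/\tau$. Therefore

$$\sum_j|\langle e_j|v\rangle|^2\le\frac4\tau\|v\|^2,\qquad\Big\|\sum_jc_je_j\Big\|^2\le\frac4\tau\sum_j|c_j|^2.\tag{9}$$

Distinct eigenvectors of a symmetric matrix are orthogonal for the bilinear form. The band part of $f(H)$ thus obeys

$$\Big\|\sum_jf(\lambda_j)\frac{e_je_j^T}{d_j}\Big\|\le\frac8{\tau^2}\max_j|f(\lambda_j)|.\tag{10}$$

For $\gamma>1$ the two remaining eigenvalues are $\lambda_\pm=\pm2i\sinh\kappa_N$, with $\kappa_N=\kappa+O(e^{-2\kappa N})$. Their unit eigenvectors are $E$ and $E_-=\mathcal{PT}E$, where

$$E(x)=c_N(ie^{-\kappa})^x\big[1+O(e^{-2\kappa(N-x)})\big],\qquad |E^TE|=\tau+O(e^{-\kappa N}),\tag{11}$$

and $1/A\le c_N\le A$.

These bounds give delocalization for $\gamma<1$. A state on $W$ sites has coefficients $c_j=e_j^T\psi/d_j$ with $|c_j|^2\le AW/N$. Equation (10), applied to $e^{iHt}$, gives $\|\psi(t)\|\ge\tau^2/8$. Setting $a_j=c_j\langle K_n|e_j\rangle$ and using Eq. (9), we find

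$$p_n(t)\le A\Big|\sum_ja_je^{-i\lambda_jt}\Big|^2,\qquad\sum_j|a_j|^2\le\frac{AW}N.\tag{12}$$

Averaging over time gives $\overline{p_n}\le AW/N$. The averaged KIPR and entropy are treated in Sec. S4.

*Localization in the $\mathcal{PT}$-broken phase.—* Let $H$ now be any finite matrix with a simple eigenvalue $\lambda$ whose imaginary part exceeds all the others. Let $E$ and $L$ be its unit right and left eigenvectors. Define

$$s=|\langle L|E\rangle|,\qquad R=\frac{|E\rangle\langle L|}{\langle L|E\rangle},\qquad\varepsilon_m=\min_{\deg q\le m}\|q(H)-R\|,$$

where $q$ ranges over polynomials. The number $s^{-2}$ is the Petermann factor [13]. If $\langle L|\psi\rangle\ne0$, the saturation weights are $p_n=|\langle K_n|E\rangle|^2$.

**Theorem.** For every $\psi$ with $\langle L|\psi\rangle\neq0$ there is an $n_*$ such that, for all $m\ge0$,

$$\sum_{|n-n_*|\le m}p_n\ge s^2-4s\varepsilon_m,\qquad\sum_{n>n_*+m}p_n\le4\varepsilon_m^2.\tag{13}$$

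If $\varepsilon_m\le Me^{-\mu m}$ with $\mu>0$, then $\mathrm{KIPR}\ge1/B$ and $C_S\le B(1+C)^{1-s^2}$. Here $B$ depends only on $M$, $\mu$ and a lower bound for $s$.

*Proof.* Let $\Pi_n$ be the orthogonal projector on $\mathcal K_n$, with $\Pi_n=0$ for $n\le0$. Put

$$\alpha_n=\|\Pi_nL\|,\qquad\beta_n=\|(1-\Pi_n)E\|.$$

Then $\alpha_n$ is nondecreasing and $\beta_n$ is nonincreasing. Since $R$ is a polynomial in $H$ and $R\psi\ne0$, the vector $E$ lies in the full Krylov space. Thus $\beta_n^2=\sum_{k\ge n}p_k$, and $\beta_n$ eventually vanishes.

A polynomial of degree at most $m$ in $H$ maps $\mathcal K_n$ into $\mathcal K_{n+m}$. Hence $\|(1-\Pi_{n+m})R\,\Pi_n\|\le\varepsilon_m$, which reads

$$\alpha_n\beta_{n+m}\le s\,\varepsilon_m.\tag{14}$$

Inserting $1=\Pi_n+(1-\Pi_n)$ into $\langle L|E\rangle$ gives

$$\alpha_n+\beta_n\ge s.\tag{15}$$

Let $n_*\ge0$ be the largest index with $\alpha_n\le\beta_n$. By Eq. (15), $\beta_{n_*}\ge s/2$ and $\alpha_{n_*+1}\ge s/2$. Equation (14) then gives

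$$\alpha_{n_*-m}\le2\varepsilon_m,\qquad\beta_{n_*+m+1}\le2\varepsilon_m.$$

The second inequality is the tail bound in Eq. (13). The first, with Eq. (15), gives $\beta_{n_*-m}\ge s-2\varepsilon_m$. If $s\ge2\varepsilon_m$, the window therefore has weight at least $(s-2\varepsilon_m)^2-4\varepsilon_m^2=s^2-4s\varepsilon_m$. Otherwise the claimed lower bound is negative.

Finally, let $m_0$ be the least $m\ge0$ with $Me^{-\mu m}\le s/8$. That window has weight at least $s^2/2$, so by Cauchy–Schwarz

$$\mathrm{KIPR}\ge\frac{s^4}{4(2m_0+1)}.\tag{16}$$

The bound on $C_S$ is derived from Eq. (13) in Sec. S2. ∎

Exponential relaxation is enough for the hypothesis. Suppose $\|H-\lambda\|\le\Omega$ and $\|e^{-i(H-\lambda)t}-R\|\le Me^{-\Delta t}$ for $t\ge0$. At $t=m/(e^2\Omega)$, the Taylor remainder after degree $m$ is at most $\sum_{k>m}e^{-k}\le e^{-m}$. Hence $\varepsilon_m\le Me^{-\Delta m/(e^2\Omega)}+e^{-m}$, whatever the dimension.

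For the chain (1), $L=E^*$ and $s=\tau+O(e^{-\kappa N})$. With $T_k$ the Chebyshev polynomials, choose

$$q(z)=\frac{(z-\lambda_-)\,T_{m-1}(z/2)}{(\lambda_+-\lambda_-)\,T_{m-1}(\lambda_+/2)}.$$

This equals $1$ at $\lambda_+$ and $0$ at $\lambda_-$, so $q(H)-R$ is the band part of $q(H)$. Since $|T_k(i\sinh\kappa_N)|\ge\frac12(1-e^{-2\kappa_N})e^{k\kappa_N}$, Eq. (10) gives

$$\varepsilon_m\le\frac8{\tau^2}\,\frac{1+\sinh\kappa_N}{\sinh\kappa_N}\,\frac{e^{-(m-1)\kappa_N}}{1-e^{-2\kappa_N}}\qquad(m\ge1).$$

Also $\varepsilon_0\le1/s$, and $\varepsilon_m=0$ for $m\ge N-1$ by interpolation. Thus $\varepsilon_m\le Me^{-\kappa m}$ with $M$ independent of $N$. Replacing $s$ by $\tau$ changes only the constants, since $m$ and $C$ need only range up to $N$. This proves (i).

For $\kappa\le1/2$, the constant $M$ is at most an absolute multiple of $\kappa^{-4}$. Then $m_0=O(\kappa^{-1}\ln(1/\kappa))$, and Eq. (16) gives the lower bound in (iii).

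Now take the block state of (iv). The space $\mathcal K_n$ is supported on the sites $x>l-n$, so Eq. (11) gives

$$\sum_{k<l-m}p_k=\|\Pi_{l-m}E\|^2\le Ae^{-2\kappa m}.$$

In $\alpha_1=W^{-1/2}|\sum_{x=l}^{l+W-1}E(x)|$, the geometric series from Eq. (11) has modulus at least $e^{-\kappa l}/A$, and the error is $O(e^{-\kappa N})$. Hence $\alpha_1\ge e^{-\kappa l}/(A\sqrt W)$ for $l\le N-A$. Equation (14) with $n=1$ gives $\beta_{l+m+1}\le A\sqrt W e^{-\kappa m}$, which completes Eq. (6). The inequality $C_S\cdot\mathrm{KIPR}\ge1$ is Jensen's inequality.

One block is exactly solvable in both bases. For even $N$, write $|x,\pm\rangle=(|x\rangle\pm|N+1-x\rangle)/\sqrt2$ and start from $|N/2,+\rangle$. Up to phases, both algorithms generate

$$|N/2,+\rangle,\dots,|1,+\rangle,\ |1,-\rangle,\dots,|N/2,-\rangle.$$

As $N\to\infty$, the weight on $|x,\pm\rangle$ tends to $\frac12(1-e^{-2\kappa})e^{-2\kappa(x-1)}$. Thus $\mathrm{KIPR}\to\tau/2$, which vanishes at the transition with exponent one rather than five.

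The extremal states of (ii) and (iii) are constructed in Sec. S3. Their Krylov spaces exhaust the other eigenvectors before reaching $E$. Because $E$ is not orthogonal to those eigenvectors, a weight $1-\tau^2$ is deposited along the way. For $\tau^3>1/2$, the states of (ii) have both a larger KIPR and a larger entropy than the central block. The entropy is therefore not even monotone in the KIPR.

These states are special. Equation (14) with $n=1$ implies $C\le\kappa^{-1}\ln|\langle L|\psi\rangle|^{-1}+A$. By Eq. (3), the entropy in Eq. (4) requires an overlap with $L$ that is exponentially small in $N$.

*Conclusion.—* Results (i), (ii) and (iv) determine the localized weight that all initial states share:

$$\lim_{m\to\infty}\liminf_{N\to\infty}\ \inf_\psi\ \max_{n_0}\sum_{|n-n_0|\le m}\overline{p_n}=\begin{cases}0,&\gamma<1,\\[2pt] \Big(\dfrac{\gamma^2-1}{\gamma^2+1}\Big)^2,&\gamma>1.\end{cases}$$

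This is an exact order parameter for the localization transition. In the orthonormal basis, the observations of Ref. [4] hold up to constants for blocks of fixed width at all large $N$. For general states the KIPR still detects the broken phase, but $C_S\cdot\mathrm{KIPR}$ can grow as $N^{1-\tau^2}$. The sharp substitute for the proportionality is Eq. (3), whose exponent is set by eigenvector non-orthogonality.

We have not treated $\gamma=1$ or removed the logarithm in Eq. (5). The states in (v) are complex in general, and we make no localization claim for off-centre real blocks in the complex symmetric basis.

## Supplemental Material

### S1. Eigenstates of the tight-binding chain

The eigenvalue equation is $-e(x+1)-e(x-1)=\lambda e(x)$, with $e(0)=-i\gamma e(1)$ and $e(N+1)=i\gamma e(N)$. For $\lambda=-2\cos k$, the first condition is solved by $\sin kx+i\gamma\sin k(x-1)$. The second becomes the secular equation of Ref. [5],

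$$\sin(N+1)k+\gamma^2\sin(N-1)k=0.\tag{S.1}$$

Equivalently, $\sin(Nk+\theta)=0$ with $\theta=\arg[(1+\gamma^2)\cos k+i(1-\gamma^2)\sin k]$. On $[0,\pi]$, the angle $\theta$ moves monotonically from $0$ to $\pi$ if $\gamma<1$, and to $-\pi$ if $\gamma>1$, with $|\theta'|\le1/\tau$.

For $N\ge2/\tau$ there are thus $N$ or $N-2$ roots in $(0,\pi)$, respectively, with spacing at most $2\pi/N$. At a root, $|\sin Nk\cos k|=\tau|\cos Nk|\sin k$. Squaring and using $\tau\le1$ gives

$$|\sin Nk|\le\sin k.\tag{S.2}$$

Put $y=x-(N+1)/2$. An eigenvector with a simple real eigenvalue can be taken $\mathcal{PT}$ invariant, so

$$e=ue^{iky}+ve^{-iky},\qquad u,v\in\mathbb R,\qquad u^2+v^2=1/N.$$

This gives $|e(x)|^2\le2/N$. The right boundary condition implies $|u||1-i\gamma e^{-ik}|=|v||1-i\gamma e^{ik}|$. With $g=2\gamma\sin k/(1+\gamma^2)$, we obtain

$$u^2-v^2=\frac gN,\qquad 2|uv|=\frac{\sqrt{1-g^2}}N\ge\frac\tau N.$$

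Let $D(\phi)=\sum_ye^{i\phi y}=\sin(N\phi/2)/\sin(\phi/2)$. For two band eigenvectors, set $a=uu'+vv'$ and $b=uv'+vu'$. Then

$$\langle e|e'\rangle=aD(k-k')+bD(k+k'),\qquad e^Te'=bD(k-k')+aD(k+k').$$

For $e'=e$, Eq. (S.2) says $|D(2k)|\le1$. This proves Eq. (7) and shows that $e^Te$ has the sign of $uv$.

For $k\ne k'$ we have $e^Te'=0$. If $uv$ and $u'v'$ have the same sign, then $|b|\ge2\sqrt{uvu'v'}\ge\tau/N$. Eliminating $D(k-k')$ and using $a^2-b^2=gg'/N^2$ gives

$$|\langle e|e'\rangle|=\frac{gg'|D(k+k')|}{N^2|b|}\le\frac{\sin k\sin k'}{\tau N\sin\frac{k+k'}2}\le\frac1{\tau N}.$$

The last step uses $\sin k\sin k'\le\sin^2\frac{k+k'}2$. This proves Eq. (8).

The signs of $d_j$ alternate along the band. Indeed, $\langle1|(z-H)^{-1}|N\rangle=(-1)^{N-1}/\det(z-H)$ has residue $|e_j(1)|^2/d_j$ at $\lambda_j$. The determinant is a real polynomial, and its derivative alternates in sign at consecutive simple real roots.

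For $\gamma>1$, put $e^{ik}=w=i\rho$. Equation (S.1) becomes

$$1-\gamma^2\rho^2=(-1)^N\rho^{2N}(\gamma^2-\rho^2).$$

By the intermediate value theorem it has a root $\rho=e^{-\kappa_N}=e^{-\kappa}+O(e^{-2\kappa N})$. The eigenvalue is $2i\sinh\kappa_N$, and the right boundary condition gives

$$E(x)\propto w^x+\frac{\gamma-\rho}{\rho(1+\gamma\rho)}\,w^{2N+2-x}.$$

This yields the first part of Eq. (11). The second follows from $|\sum_{x\ge1}(-e^{-2\kappa})^x|\big/\sum_{x\ge1}e^{-2\kappa x}=\tau$. Together with $\lambda_-=\lambda_+^*$, we have found $N$ distinct eigenvalues.

### S2. Relation between entropic and spread complexity

Assume $\varepsilon_m\le Me^{-\mu m}$, and let $B$ denote constants as in the Theorem. The numbers

$$\pi_n=\frac{\mathbf 1_{n\le n_*}}{2(n_*+1)}+\frac1{6(1+|n-n_*|)^2},\qquad n\ge0,$$

sum to less than one. Gibbs' inequality gives $S\le-\sum_np_n\ln\pi_n$. The sites $n>n_*$ contribute at most $B$, by the tail bound in Eq. (13). For $n\le n_*$,

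$$-\ln\pi_n\le\ln6+\min\{\ln(n_*+1),\,2\ln(1+|n-n_*|)\}.$$

Write the mean of this minimum as an integral of its tail probability, and apply the window bound in Eq. (13):

$$S\le B+\int_0^{\ln(n_*+1)}\Big[1-s^2+4Me^{-\mu(e^{u/2}-2)}\Big]du\le(1-s^2)\ln(n_*+1)+B.$$

The window used in Eq. (16) gives $C\ge(n_*-m_0)s^2/2$, so $n_*+1\le B(1+C)$. Exponentiating proves $C_S\le B(1+C)^{1-s^2}$.

### S3. Extremal initial states in the $\mathcal{PT}$-broken phase

**Largest entropy.** Order the eigenvectors $v_0,\dots,v_{N-1}$ as follows: first $E_-$, then the $e_j$ with $d_j>0$, then those with $d_j<0$, and last $E$. Let $\zeta_n$ be their eigenvalues and $f_n$ their Gram–Schmidt vectors.

Take $\psi\propto\sum_n\delta^nv_n$ at fixed $N$. For $i<n$, applying $\prod_{k<n,\,k\ne i}(H-\zeta_k)$ to $\psi$ gives a nonzero multiple of $v_i+O(\delta)$. Hence, as $\delta\to0$,

$$\mathcal K_n\to\mathrm{span}(v_0,\dots,v_{n-1}),\qquad p_n\to|\langle f_n|E\rangle|^2.$$

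Any $v=\sum c_nv_n$ has $c_n=v_n^Tv/v_n^Tv_n$. Equations (7), (9) and (11) give $\sum|c_n|^2\le A\|v\|^2$. The Gram matrix of any set $F$ of eigenvectors is thus at least $1/A$, and the orthogonal projector on their span obeys

$$\|\Pi_Fv\|^2\le A\sum_{v_i\in F}|\langle v_i|v\rangle|^2.\tag{S.3}$$

The same holds for their complex conjugates. Since $E$ and $E_-$ have bounded $\ell^1$ norms, Eq. (7) gives

$$|\langle E|e_j\rangle|^2\le A/N,\qquad|\langle E_-|e_j\rangle|^2\le A/N.\tag{S.4}$$

There are now four cases.

1. For $f_0=E_-$, the overlap with $E$ is exponentially small by Eq. (11).
2. Let $v_n$ be in the positive class. By Eqs. (8), (S.3) and (S.4), its projection on the span of its predecessors has norm $O(N^{-1/2})$. So $f_n=v_n+O(N^{-1/2})$ in norm, and $|\langle f_n|E\rangle|^2\le A/N$.
3. Let $v_n$ be in the negative class. The orthogonal complement of $v_0,\dots,v_{n-1}$ is spanned by $v_n^*,\dots,v_{N-1}^*$. Up to a phase, $f_n$ is therefore obtained by orthonormalizing $v_n^*$ against $v_{n+1}^*,\dots,v_{N-1}^*$. The same estimates give $f_n=v_n^*+O(N^{-1/2})$. As $\langle v_n^*|E\rangle=v_n^TE=0$, again $|\langle f_n|E\rangle|^2\le A/N$.
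4. Finally $f_{N-1}=E^*$ up to a phase, with weight $s^2$.

These estimates hold for small $\delta>0$ after enlarging $A$. They persist on an open set, because Gram–Schmidt is continuous near a cyclic vector. They give the KIPR in Eq. (4) and $S\ge(1-p_{N-1})\ln(N/A)$. The matching upper bound on $S$ is Eq. (3). Since also $N/A\le C\le N$, result (ii) follows.

**Smallest KIPR.** Fix an integer $\nu$ and a number $\eta>0$. By the spacing and sign alternation in Sec. S1, we can choose $\nu$ negative-class eigenvalues that tend to the zeros of $T_\nu(z/2)$ as $N\to\infty$. Relabel their eigenvectors $e_1,\dots,e_\nu$ and place them last in their class. Put $N_1=N-\nu-1$ and

$$\chi=\frac\eta\tau E+\frac1{\sqrt\nu}\sum_{j=1}^\nu\frac{e_j}{d_j}.$$

Define $\chi'$ in the span of these $\nu+1$ eigenvectors by $\prod_{n<N_1}(H-\zeta_n)\chi'=\chi$, and take

$$\psi\propto\sum_{n<N_1}\delta^nv_n+\delta^{N_1}\chi'.$$

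As $\delta\to0$, the first $N_1$ weights are at most $A/N$, as before. Also,

$$\mathcal K_{N_1+n}\to\mathcal U+\mathrm{span}\{\chi,\dots,H^{n-1}\chi\},\qquad\mathcal U=\mathrm{span}(v_0,\dots,v_{N_1-1}).$$

The space $\mathcal U^\perp$ is spanned by $E^*,e_1^*,\dots,e_\nu^*$, whose Gram matrix tends to the identity by Eqs. (7), (8) and (S.4). The squared distance of $cE+\sum c_je_j$ from $\mathcal U$ is therefore $(1+o(1))(\tau^2|c|^2+\sum|c_jd_j|^2)$.

Let $z_j$ be the zeros of $T_\nu(z/2)$. Taking $\delta\to0$ and then $N\to\infty$, we find for $0\le n\le\nu$

$$\beta_{N_1+n}^2\to\min_{\deg q<n}\Big[|\tau-\eta\, q(2i\sinh\kappa)|^2+\frac1\nu\sum_j|q(z_j)|^2\Big]=\frac{\tau^2}{1+\eta^2Z_n}.$$

Here $Z_0=0$ and $Z_n=1+2\sum_{k=1}^{n-1}|T_k(i\sinh\kappa)|^2$ for $n\ge1$. The minimum is evaluated by expanding $q$ in $1$ and $\sqrt2\,T_k(z/2)$, $1\le k<\nu$, which are orthonormal on the $z_j$.

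We have $Z_{n+1}/Z_n\to e^{2\kappa}$, and the function $1/(1+e^u)$ has slope at most $1/4$ in modulus. Given $\xi>0$, make three choices in order:

- choose $n_0\geq1$ with $\ln(Z_{n+1}/Z_n)\le2\kappa+4\xi$ for all $n\ge n_0$;
- choose $\eta$ with $\eta^2Z_{n_0}\le\kappa/2$;
- choose $\nu>n_0$ with $(1+\eta^2Z_\nu)^{-1}\le\kappa/2$.

Each of the last $\nu+1$ limiting weights is then at most $\tau^2(\kappa/2+\xi)$, and their sum is $\tau^2$. The other sites contribute $O(1/N)$ to the KIPR. Letting $\xi\to0$ gives $\limsup I_N\le\kappa\tau^4/2\le\kappa^5/2$, which completes (iii).

### S4. Time averages in the $\mathcal{PT}$-unbroken phase

For $0\le\gamma<1$, the roots of $Nk+\theta=j\pi$ are analytic in $\gamma^2$, and $\lambda_{N+1-j}=-\lambda_j$. Expanding Eq. (S.1), with $\omega_j=-2\cos[\pi j/(N+1)]$, gives

$$\lambda_j=\omega_j-\frac{2\gamma^2}{N+1}\Big(\omega_j-\frac{\omega_j^3}4\Big)+O(\gamma^4).$$

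Suppose $\lambda_i+\lambda_j=\lambda_k+\lambda_l$ for uncountably many $\gamma$. It then holds identically, so

$$\omega_i+\omega_j=\omega_k+\omega_l,\qquad\omega_i^3+\omega_j^3=\omega_k^3+\omega_l^3.$$

If $\omega_i+\omega_j=0$, then $\lambda_i+\lambda_j$ vanishes identically. Otherwise $\omega_i\omega_j=\omega_k\omega_l$, and hence $\{i,j\}=\{k,l\}$. Outside a countable set of $\gamma$, common to all $N$, each nonzero sum of two eigenvalues therefore determines the pair. For such $\gamma$,

$$\overline{\Big|\sum_ja_je^{-i\lambda_jt}\Big|^4}=\sum_\sigma\Big|\sum_{\lambda_i+\lambda_j=\sigma}a_ia_j\Big|^2\le3\Big(\sum_j|a_j|^2\Big)^2.$$

The nonzero frequencies contribute at most $2(\sum|a_j|^2)^2$. The term $\sigma=0$ contributes at most $(\sum|a_j|^2)^2$, by Cauchy–Schwarz. Using Eq. (12) and summing over $n$ gives $\overline{\mathrm{KIPR}}\le AW^2/N$. Jensen's inequality gives $\overline S\ge-\ln\overline{\mathrm{KIPR}}$, which completes (iv).

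### S5. The complex symmetric Lanczos basis

The algorithm of Ref. [4] produces a matrix $Q$ with $Q^TQ=1$, first column proportional to $\psi$, and $Q^THQ$ tridiagonal. The weights are the squared moduli of the components of $Q^T\psi(t)$, normalized to sum to one.

We use Friedland's theorem [14]: if all principal minors of a complex $r\times r$ matrix $G$ are nonzero, then any $r$ complex numbers are the eigenvalues of $\Lambda G$ for some complex diagonal matrix $\Lambda$.

Given a strictly positive probability vector $p$, put $\varphi_n=\sqrt{p_n}$. Let $u_n$ be the standard basis, and let $V$ be the $N\times(N-1)$ matrix with columns $\varphi_{n+1}u_n-\varphi_nu_{n+1}$. Then $V^T\varphi=0$, and $G=V^TV$ is real and positive definite. Choose $\Lambda$ so that the eigenvalues of $\Lambda G$ are $\zeta-\lambda_+$, where $\zeta$ runs over the other $N-1$ eigenvalues of $H$. None of these numbers vanishes, so $\Lambda$ is invertible. The matrix

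$$J=\lambda_++V\Lambda V^T$$

is symmetric and tridiagonal, with nonzero off-diagonal entries $-\Lambda_{nn}\varphi_n\varphi_{n+1}$. It has the same spectrum as $H$, and $J\varphi=\lambda_+\varphi$.

A complex symmetric matrix with simple spectrum is diagonalized by a complex orthogonal matrix. Hence $J=Q^THQ$ for some $Q$ with $Q^TQ=1$. Started from $\psi\propto Qu_0$, the Lanczos algorithm returns the columns of $Q$ up to signs. The amplitudes satisfy

$$e^{i\lambda_+t}e^{-iJt}u_0\to\varphi_0\,\varphi\qquad(t\to\infty),$$

so the late-time weights are $p_n$. This proves (v). In particular, the KIPR in this basis can equal $1/N$ for any $\gamma>1$.

The basis can also fail to exist for real local states. Start from $|l\rangle$ with $2\le l\le N/2$. The next $l-1$ vectors are $\pm(|l-n\rangle+|l+n\rangle)/\sqrt2$. The residual that follows is proportional to

$$\tfrac{i\gamma}2\big(|1\rangle-|2l-1\rangle\big)-|2l\rangle.$$

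Its bilinear square is $1-\gamma^2/2$, so the algorithm breaks down at $\gamma=\sqrt2$.
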